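\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Thick ideals in $\uRep(O_\delta)$ via perfect matchings}
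\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 18M05, 20C30, 17B10.}

\begin{abstract}
Comes and Heidersdorf classified the thick ideals in Deligne's category
$\uRep(O_\delta)$. We give a short proof of their theorem from four textbook
facts about symmetric groups. Decomposition numbers of Brauer algebras are
not used. As an application we recover the description of these ideals as
kernels of the functors to orthosymplectic supergroups.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Bbbk$ is a field of characteristic zero and $\delta\in\Bbbk$.
The thick ideals in Deligne's category $\uRep(O_\delta)$ \cite{Del} were
determined by Comes-Heidersdorf \cite{CH}. They lift idempotents to a generic
parameter, compute the lifts from the decomposition numbers of Brauer algebras
found by Martin \cite{Mar} and Cox-De Visscher \cite{CD}, and then study tensor
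products case by case. Coulembier \cite{Cou} gave a second proof, which also
classifies the tensor ideals of morphisms. It too takes decomposition numbers
of Brauer algebras as input. In this paper we replace that input by a one-line
identity for perfect matchings, equation \eqref{cap identity}, which we apply
twice. The only representation theory needed for the classification is listed
in \S\ref{symmetric groups}.

\subsection{Classification of thick ideals}
A \emph{thick ideal} is a collection of objects which is closed under retracts
and under tensoring with arbitrary objects. The indecomposable objects
$R(\lambda)$ of $\uRep(O_\delta)$ are indexed by partitions
(\S\ref{indecomposables}). When $\delta\in\Z$, each partition has a cap
diagram, from which one reads off a number $k(\lambda)\geq0$ (\S\ref{caps}).
Let $\I_k$ consist of the direct sums of objects $R(\lambda)$ with
$k(\lambda)\geq k$. The theorem to be proved is \cite[Theorem 6.11]{CH}: the
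collections $\I_0,\I_1,\I_2,\ldots$ are pairwise distinct thick ideals, and
there are no other nonzero ones (Theorem \ref{main}).

The proof has three steps. In \S\ref{caps} we translate $k(\lambda)\geq k$ into
inequalities between the columns of $\lambda$. In \S\ref{tensor ideals} we use
\eqref{cap identity} to show that the nonzero tensor ideals form a chain
$\J_0\supset\J_1\supset\cdots$ indexed by rectangles. In \S\ref{thick} we use
\eqref{cap identity} again to show that $\id_{R(\lambda)}$ lies in $\J_k$
exactly when the inequalities hold.

\subsection{The orthosymplectic supergroup}
For $\delta=m-2n$ there is a tensor functor
$F_{m|2n}:\uRep(O_\delta)\to\Rep(OSp(m|2n))$. By
\cite[Theorem 7.12 and Corollary 7.13]{CH}, the objects it kills form the ideal
$\I_{\min(\ell,n)+1}$, where $\ell=\lfloor m/2\rfloor$. The proof in \cite{CH}
uses Duflo-Serganova functors and the fullness of $F_{m|2n}$. In \S\ref{osp} we
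deduce the result in a few lines from the hook theorem of Berele-Regev
\cite{BR}.

\subsection{Earlier work}
The closest work is \cite{Cou}. From it we take the idea, which goes back to
Andr\'e-Kahn \cite{AK}, of studying a tensor ideal through the morphisms out of
the unit object. The fact that the tensor ideals form a chain is Coulembier's
theorem. Inequalities of the form \eqref{large} and complementary partitions
in a rectangle also appear in his paper. Zhang \cite{Zha}, building on
Lehrer-Zhang \cite{LZ2}, described the kernel of $F_{m|2n}$ by Specht modules
containing a rectangle. Derksen-Makam \cite{DM} classified ideals in the general
linear setting by adding and removing boxes, and \S\ref{tensor ideals} is an
orthogonal counterpart of their argument.

Lemma \ref{up down} is essentially known in other languages. Its first part
amounts to Abeasis's description of the invariant ideals of $S(S^2V)$
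\cite{Abe}; our proof borrows the induction step from a standard proof of (S3)
below, see \cite{IRS}. The scalars in its second part are the factors of the
eigenvalues of Hanlon-Wales \cite{HW}, which Zinn-Justin \cite{ZJ} derived from
Jucys-Murphy elements. They also govern the composition series of
Faraut-Kor\'anyi \cite{FK}. The step we have not found elsewhere is the
recursion in Lemma \ref{key}. It allows us to pass from morphisms to objects
without decomposition numbers.

\section{Deligne's $\uRep(O_\delta)$}

\subsection{The Brauer category}
The objects of $\B(\delta)$ are the integers $r\geq0$. The space $\Hom(r,s)$ has
as a basis the \emph{Brauer diagrams}, that is, the perfect matchings of $r$
bottom points $1,\ldots,r$ and $s$ top points $1',\ldots,s'$. Diagrams are
composed by stacking, each closed loop being replaced by a factor $\delta$, and
they are tensored by juxtaposition. We write $\cup:0\to2$ and $\cap:2\to0$ for
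the cup and the cap.

The category $\uRep(O_\delta)$ arises from $\B(\delta)$ by adjoining direct sums
and images of idempotents. Its morphism spaces are finite dimensional. Hence
the Krull-Schmidt theorem holds, and every endomorphism of an indecomposable
object is nilpotent or invertible.

The Brauer algebra $B_r=\End(r)$ contains the group algebra $\Bbbk\Sigma_r$ of
the symmetric group. Sending all diagrams other than permutations to zero gives
an algebra map $\pi:B_r\to\Bbbk\Sigma_r$. Its kernel is spanned by the morphisms
which factor through an object $s<r$.

\subsection{Partitions and symmetric groups}\label{symmetric groups}
We regard a partition $\lambda$ as a set of boxes $(i,j)$, with $i$ the row and
$j$ the column. The \emph{content} of a box is $\ct(i,j)=j-i$, and
$\lambda^T_j$ is the length of column $j$. The following facts can be found in
\cite[I.7, I.9 and VII.(2.4)]{Mac}.

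\begin{enumerate}
\item[(S1)] The Specht modules $S^\lambda$ are self-dual, and
$\Bbbk\Sigma_r=\bigoplus_{|\lambda|=r}A_\lambda$ with
$A_\lambda\cong\End_\Bbbk(S^\lambda)$. The center of $A_\lambda$ is spanned by
$\chi_\lambda=\sum_\sigma\operatorname{tr}(\sigma|S^\lambda)\,\sigma$.
Restriction to $\Sigma_{r-1}$ removes a box in all possible ways, and induction
to $\Sigma_{r+1}$ adds one in all possible ways.
\item[(S2)] The sum $T_r$ of all transpositions in $\Sigma_r$ acts on
$S^\lambda$ by the sum of the contents of the boxes of $\lambda$.
\item[(S3)] The permutation module of $\Sigma_{2r}$ on perfect matchings is
$\bigoplus_{|\kappa|=r}S^{2\kappa}$, where
$2\kappa=(2\kappa_1,2\kappa_2,\ldots)$.
\item[(S4)] The multiplicity $LR^\nu_{\lambda,\mu}$ of
$S^\lambda\boxtimes S^\mu$ in the restriction of $S^\nu$ is the number of
Littlewood-Richardson tableaux of shape $\nu/\lambda$ and weight $\mu$. It does
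not change when all three partitions are transposed.
\end{enumerate}

We need the tableaux only for Weyl's inequality:
\begin{equation}\label{Weyl}
LR^\nu_{\lambda,\mu}\neq0\quad\Longrightarrow\quad
\nu_{i+j-1}\leq\lambda_i+\mu_j\quad\text{for all }i,j\geq1.
\end{equation}
To see it, choose a tableau and let $n_t(s)$ count the entries $t$ in its first
$s$ rows. The lattice condition says $n_{t+1}(s)\leq n_t(s-1)$. In row
$s=i+j-1$, an entry to the right of column $\lambda_i$ has at least $j-1$
entries above it, so it is at least $j$. Therefore
\[
\nu_s-\lambda_i\leq\sum_{t\geq j}\bigl(n_t(s)-n_t(s-1)\bigr)
\leq\sum_{t\geq j}\bigl(n_t(s)-n_{t+1}(s)\bigr)=n_j(s)\leq\mu_j.
\]

\subsection{Indecomposable objects}\label{indecomposables}
For a partition $\lambda$ of $r$, choose a primitive idempotent
$e_\lambda\in B_r$ with $0\neq\pi(e_\lambda)\in A_\lambda$, and put
$R(\lambda)=\im e_\lambda$. As in \cite[\S3.2]{CH}, one finds such an
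$e_\lambda$ by writing a primitive idempotent of $A_\lambda$ as a sum of
orthogonal primitive idempotents of $B_r$ and taking the summand not killed
by $\pi$.

\begin{lemma}\label{criterion}
A two-sided ideal $K\subseteq B_r$ contains $e_\lambda$ if and only if
$A_\lambda\subseteq\pi(K)$.
\end{lemma}

\begin{proof}
If $e_\lambda\in K$, then the ideal $\pi(K)$ meets the simple algebra
$A_\lambda$ nontrivially, so it contains it. Conversely, take $f\in K$ with
$\pi(f)=\pi(e_\lambda)$. Then $\pi(e_\lambda fe_\lambda)=\pi(e_\lambda)$, so
$e_\lambda fe_\lambda$ is not nilpotent. It is therefore invertible in
$e_\lambda B_re_\lambda$, whence $e_\lambda\in K$.
\end{proof}

The next statement is \cite[Theorem 3.5]{CH}. It is needed to define $\I_k$, so
we include a proof.

\begin{proposition}
Up to isomorphism, $R(\lambda)$ does not depend on the choice of $e_\lambda$,
and every indecomposable object is $R(\lambda)$ for exactly one $\lambda$.
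\end{proposition}

\begin{proof}
If $e$ and $f$ are two choices, then $e\in B_rfB_r$ by Lemma \ref{criterion}.
So $\im e$ is a summand of a sum of copies of $\im f$, and $\im e\cong\im f$. If
$R(\lambda)\cong R(\mu)$, then each of $e_\lambda,e_\mu$ factors through the
other. Applying $\pi$ gives first $|\lambda|=|\mu|$ and then $\lambda=\mu$.

Finally, write a given indecomposable object as $\im e$ with $e\in B_r$ and $r$
minimal. If $\pi(e)=0$, then $\im e$ is a summand of a sum of objects $s<r$,
hence of one of them, contrary to minimality. Thus $\pi(e)\Bbbk\Sigma_r\pi(e)$
is a nonzero quotient of the local algebra $eB_re$. So $\pi(e)$ is primitive and
lies in some $A_\lambda$.
\end{proof}

\section{Cap diagrams}\label{caps}
From now on $\delta\in\Z$. In this section we express $k(\lambda)$ through the
columns of $\lambda$. Cap diagrams play no role afterwards.

\subsection{The number $k(\lambda)$}
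We recall the definitions from \cite[\S4.3 and \S6.1]{CH}. Put
$x_j=\lambda^T_j-j+1-\frac\delta2$ and $X_\lambda=\{x_1>x_2>\cdots\}$. The
\emph{vertices} are the nonnegative elements $v$ of $\frac\delta2+\Z$. A vertex
$v>0$ is marked $\bigcirc$, $\wedge$, $\vee$ or $\times$ according as
$X_\lambda\cap\{v,-v\}$ is $\varnothing$, $\{v\}$, $\{-v\}$ or $\{v,-v\}$. The
vertex $0$, if present, is marked $\Diamond$ when $0\in X_\lambda$ and
$\bigcirc$ otherwise. All but finitely many marks are $\vee$.

Call a vertex \emph{free} if it is marked $\wedge$, $\vee$ or $\Diamond$ and is
not yet the end of a cap. Caps are drawn in two stages.
\begin{enumerate}
\item As long as possible, join a free $\vee$ or $\Diamond$ to a free $\wedge$
on its right, provided no free vertex lies between them.
\item As long as the two leftmost free vertices are both $\wedge$, join them.
(These are the dotted caps.)
\end{enumerate}
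Let $\df(\lambda)$ be the total number of caps, and let $n_\circ$ and $n_\times$
count the marks $\bigcirc$ and $\times$. Then
$\rk(\lambda)=\min(n_\circ,n_\times)$ and
$k(\lambda)=\df(\lambda)+\rk(\lambda)$.

\subsection{Critical boxes}\label{critical}
Call a box $(i,j)$ \emph{critical} if $\delta=i-2j+1$. The critical boxes are
the boxes $(m+1,n+1)$ with $m,n\geq0$ and $m-2n=\delta$. They form a sequence in
which each term is the previous one plus $(2,1)$. The box $(m+1,n+1)$ is term
number $\min(\ell,n)+1$, where $\ell=\lfloor m/2\rfloor$.

For $k\geq1$ we write $(a,b)$ for the $k$th critical box, so that
$\delta=a-2b+1$. Let $\rho_k=(b^a)$ be the rectangle with this box as its
corner, and let $\rho_0=\varnothing$. We say $\lambda$ is \emph{$k$-large} if
\begin{equation}\label{large}
\lambda^T_j+\lambda^T_{2b+1-j}\geq a\qquad\text{for }1\leq j\leq b.
\end{equation}

\begin{proposition}\label{translation}
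Let $k\geq1$. Then $k(\lambda)\geq k$ if and only if $\lambda$ is $k$-large.
\end{proposition}

\begin{proof}
A \emph{good pair} is a two-element subset of $X_\lambda$ with nonnegative sum.
Let $h$ be the largest number of disjoint good pairs. We show that both
conditions are equivalent to $h\geq b$.

Since $\delta=a-2b+1$, condition \eqref{large} reads $x_j+x_{2b+1-j}\geq0$ for
$1\leq j\leq b$. If it holds, then $h\geq b$. If it fails for some $j$, then
each good pair meets $\{x_1,\ldots,x_{j-1}\}$ or lies in
$\{x_j,\ldots,x_{2b-j}\}$. In that case $h\leq(j-1)+(b-j)<b$.

Next we show $h=n_\times+\df(\lambda)$. Each $\times$ and each cap records two
elements of $X_\lambda$, and these form disjoint good pairs. After the first
stage no free $\wedge$ lies to the right of a free $\vee$ or $\Diamond$. So in
the finished diagram the free vertices are, from left to right, at most one
$\wedge$ or $\Diamond$ followed only by $\vee$'s. Let $v$ be the first free
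$\vee$. No cap passes over $v$, and the dotted caps lie to its left. Hence the
diagram pairs every element of $X_\lambda\cap(v,\infty)$ with a negative number,
and it pairs all but at most one of the elements of $X_\lambda\cap(-v,v)$ with
each other. Thus
\[
h\ \geq\ n_\times+\df(\lambda)\ \geq\ |X_\lambda\cap(v,\infty)|
+\left\lfloor\tfrac12|X_\lambda\cap(-v,v)|\right\rfloor\ \geq\ h.
\]
The last inequality holds because $v\notin X_\lambda$, so that every good pair
meets $(v,\infty)$ or lies in $(-v,v)$.

Finally, write $(a,b)=(m+1,n+1)$ and let $w$ be a sufficiently large vertex. The
formula for $x_j$ shows that $X_\lambda\cap[-w,w]$ has $w+1-\frac\delta2$
elements. Counting marks gives $\lfloor w\rfloor+1+n_\times-n_\circ$ instead. So
$n_\circ-n_\times=\lfloor\delta/2\rfloor=\ell-n$, and
\[
k(\lambda)=\df(\lambda)+n_\times+\min(\ell,n)-n=h+k-b.\qedhere
\]
\end{proof}

\section{Tensor ideals}\label{tensor ideals}
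A \emph{tensor ideal} $\J$ is a family of subspaces $\J(X,Y)\subseteq\Hom(X,Y)$
closed under composing and tensoring with arbitrary morphisms. A morphism in
$\uRep(O_\delta)$ is a matrix of morphisms in $\B(\delta)$, and it lies in $\J$
exactly when its entries do. So we may identify the tensor ideals of the two
categories. In this section we list them.

\subsection{Perfect matchings}
Let $M_r=\Hom(0,2r)$, and call the endpoints $1,\ldots,2r$. By (S3),
\[
M_r=\bigoplus_{|\kappa|=r}M_\kappa,\qquad M_\kappa\cong S^{2\kappa}.
\]
The summands are pairwise non-isomorphic, so every $\Sigma_{2r}$-submodule is a
sum of some of them. Let $u:M_{r-1}\to M_r$ and $c:M_r\to M_{r-1}$ be
composition with $\id_{2r-2}\otimes\cup$ and $\id_{2r-2}\otimes\cap$. The
following is a special case of \cite[Theorem 3.1.1]{Cou}.

\begin{lemma}\label{bending}
The rule $N_r=\J(0,2r)$ gives a bijection from tensor ideals to sequences of
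$\Sigma_{2r}$-submodules $N_r\subseteq M_r$ with $u(N_{r-1})\subseteq N_r$ and
$c(N_r)\subseteq N_{r-1}$.
\end{lemma}

\begin{proof}
Bending the bottom endpoints upward identifies $\Hom(r,s)$ with $\Hom(0,r+s)$.
Both this map and its inverse consist of tensoring with an identity and
composing with a diagram. They therefore identify $\J(r,s)$ with $\J(0,r+s)$,
and so the $N_r$ determine $\J$.

Conversely, a sequence as in the statement is stable under composition with all
diagrams, because every diagram is a composite of permutations and of diagrams
$\id\otimes\cup$ and $\id\otimes\cap$. Let $\J$ consist of the morphisms whose
bent form is zero or lies in some $N_r$. Composing or tensoring a morphism with
a diagram, on either side, amounts to composing its bent form with a diagram.
Hence $\J$ is a tensor ideal.
\end{proof}

Define $p:M_r\to M_{r-1}$ as follows. If a matching contains the edge
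$\{2r-1,2r\}$, then $p$ deletes that edge. All other matchings are sent to zero.
We claim that
\begin{equation}\label{cap identity}
c=p\circ\Bigl(\delta+\sum_{t=1}^{2r-2}(t\;w)\Bigr)
\qquad\text{for each }w\in\{2r-1,2r\}.
\end{equation}
On a matching which contains $\{2r-1,2r\}$, both sides delete that edge and
multiply by $\delta$. Any other matching has edges $\{s,w\}$ and $\{t,\bar w\}$,
where $\{w,\bar w\}=\{2r-1,2r\}$. Then only the transposition $(t\;w)$
contributes, and both sides replace these two edges by $\{s,t\}$.

For $|\mu|=r-1$ and $|\kappa|=r$, let $u_{\kappa\mu}:M_\mu\to M_\kappa$ and
$c_{\mu\kappa},p_{\mu\kappa}:M_\kappa\to M_\mu$ denote the components of $u$,
$c$ and $p$.

\begin{lemma}\label{up down}
(1) $u_{\kappa\mu}\neq0$ if and only if $\mu\subset\kappa$.

(2) $c_{\mu\kappa}\neq0$ if and only if $\mu\subset\kappa$ and the box
$\kappa/\mu$ is not critical.
\end{lemma}

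\begin{proof}
The maps $u$, $c$ and $p$ commute with $\Sigma_{2r-2}$. By (S1) their components
vanish unless $\mu\subset\kappa$. So let $\kappa/\mu$ be the box $(i,j)$.

(1) Sorting matchings by the partner of $2r$ shows that $M_r$, as a
$\Sigma_{2r-1}$-module, is induced from the $\Sigma_{2r-2}$-submodule
$u(M_{r-1})\cong M_{r-1}$. Hence the $\Sigma_{2r-1}$-module generated by
$u(M_\mu)$ contains $S^\nu$, where $\nu$ is $2\mu$ with one box added in row
$i$. The only way to make all rows of $\nu$ even by adding a box gives
$2\kappa$. So $S^\nu$ occurs in no summand of $M_r$ other than $M_\kappa$, and
$u_{\kappa\mu}\neq0$.

(2) Give each $M_r$ the invariant bilinear form for which the matchings are
orthonormal. The summands $M_\kappa$ are mutually orthogonal, since they are
simple, self-dual and non-isomorphic. The map $p$ is adjoint to $u$, so
$p_{\mu\kappa}\neq0$ by (1). Now add the two identities \eqref{cap identity}.
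The transpositions which occur sum to $T_{2r}-T_{2r-2}-\tau$, where $\tau$
exchanges $2r-1$ and $2r$. Since $p\tau=p$, we get
\[
2c=(2\delta-1)p+p\,T_{2r}-T_{2r-2}\,p.
\]
The two boxes of $2\kappa/2\mu$ have contents $2j-1-i$ and $2j-i$. Hence (S2)
gives $c_{\mu\kappa}=(\delta+2j-i-1)\,p_{\mu\kappa}$.
\end{proof}

\subsection{Classification of tensor ideals}

\begin{theorem}\label{chain}
For each $k\geq0$ there is a tensor ideal $\J_k$ with
\[
\J_k(0,2r)=\bigoplus_{|\kappa|=r,\ \kappa\supseteq\rho_k}M_\kappa
\qquad\text{for all }r,
\]
and every nonzero tensor ideal is of this form.
\end{theorem}

\begin{proof}
By Lemmas \ref{bending} and \ref{up down}, tensor ideals correspond to sets $P$
of partitions which are closed under adding any box and under removing a
non-critical box. The partitions containing $\rho_k$ are those with at least $k$
critical boxes, and they form such a set. Conversely, let $P$ be nonempty and
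choose $\kappa\in P$ with the fewest critical boxes, say $k$. Then every member
of $P$ contains $\rho_k$. No box of $\kappa/\rho_k$ is critical, so
$\rho_k\in P$. Hence $P$ consists of all partitions containing $\rho_k$.
\end{proof}

\section{Thick ideals}\label{thick}
For a tensor ideal $\J$, put $\Ob(\J)=\{X\mid\id_X\in\J(X,X)\}$. This is a thick
ideal, and it contains an object exactly when it contains all its indecomposable
summands. In this section we show $\Ob(\J_k)=\I_k$ and deduce the
classification.

\subsection{The thick ideals $\I_k$}
Fix $k\geq1$ and let $(a,b)$ be the $k$th critical box. Call $\lambda$
\emph{self-complementary} if $\lambda_1\leq2b$ and all the inequalities
\eqref{large} are equalities. Such a partition lies in the rectangle with $a$
rows and $2b$ columns, and it contains exactly one of any two opposite boxes
\[
\beta=(i,j),\qquad\beta^*=(a+1-i,\,2b+1-j)
\]
of that rectangle. An example is $\rho_k$. Summing \eqref{large} over $j$ shows
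that a $k$-large partition has size at least $ab$, with equality exactly when it
is self-complementary.

We identify $B_r$ with $M_r$ by listing the endpoints of a diagram in the order
$1,1',2,2',\ldots,r,r'$. This is bending followed by a permutation, so it
identifies $\J_k(r,r)$ with $\J_k(0,2r)$. Left and right multiplication by
$\Sigma_r$ permute the primed and the unprimed points respectively. Put
$Q_r=\pi(\J_k(r,r))$, a two-sided ideal of $\Bbbk\Sigma_r$. By Lemma
\ref{criterion},
\begin{equation}\label{test}
R(\lambda)\in\Ob(\J_k)\iff A_\lambda\subseteq Q_{|\lambda|}.
\end{equation}

\begin{lemma}\label{necessary}
If $A_\lambda\subseteq Q_r$, then $\lambda$ is $k$-large.
\end{lemma}

\begin{proof}
The map $\pi$ commutes with $\Sigma_r\times\Sigma_r$, and
$A_\lambda\cong S^\lambda\boxtimes S^\lambda$. So
$LR^{2\kappa}_{\lambda,\lambda}\neq0$ for some $\kappa\supseteq\rho_k$. Applying
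\eqref{Weyl} to the transposes gives
$\lambda^T_j+\lambda^T_{2b+1-j}\geq(2\kappa)^T_{2b}\geq a$.
\end{proof}

For the converse, a single element handles all self-complementary partitions at
once.

\begin{lemma}\label{key}
If $\lambda$ is self-complementary, then $A_\lambda\subseteq Q_{ab}$.
\end{lemma}

\begin{proof}
Put $r=ab$, so that $\J_k(0,2r)=M_{\rho_k}$ and $\J_k(0,2r-2)=0$. Let $\omega$
be the component of $\id_r\in B_r=M_r$ in $M_{\rho_k}$, and let
$y=\pi(\omega)\in Q_r$.

Since $\Sigma_{2r}$ permutes the matchings transitively, the projection onto
$M_{\rho_k}$ has constant diagonal in the basis of matchings. Taking its trace,
we see that the coefficient of $\id_r$ in $\omega$ is
$\dim M_{\rho_k}/\dim M_r$. Thus $y\neq0$. Moreover, $\omega$ is fixed by the
stabilizer of $\id_r$ in $\Sigma_{2r}$. In particular it is fixed by
$\tau=(r\;r')$ and by conjugation by $\Sigma_r$. So $y$ is central in
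$\Bbbk\Sigma_r$, say $y=\sum_\lambda y_\lambda\chi_\lambda$. If
$y_\lambda\neq0$, then $A_\lambda=A_\lambda y\subseteq Q_r$, and $\lambda$ is
self-complementary by Lemma \ref{necessary}. It suffices to show that,
conversely, $y_\lambda\neq0$ for every self-complementary $\lambda$.

We have $c(\omega)\in\J_k(0,2r-2)=0$. Expand $c(\omega)$ by
\eqref{cap identity}, taking for $w$ the bottom point $r$. From
$\tau\omega=\omega$ and $p\tau=p$ we get
$p((t'\;r)\omega)=p((t'\;r')\omega)$ for $t<r$. Therefore
\[
0=p\Bigl(\delta\omega+\sum_{t<r}(t\;r)\omega+\sum_{t<r}(t'\;r')\omega\Bigr)
=p(\delta\omega+\omega L+L\omega),
\]
where $L=T_r-T_{r-1}$ and the products on the right are taken in $B_r$. Here
$p:B_r\to B_{r-1}$ deletes the strand $\{r,r'\}$ and kills the diagrams without
it. It commutes with $\pi$, so $p((\delta+2L)y)=0$. It also commutes with
multiplication by $T_{r-1}$. By (S1), $p(\chi_\lambda)$ is the sum of the
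$\chi_\mu$ with $\mu\subset\lambda$ and $|\mu|=r-1$. Using (S2) and comparing
coefficients of $\chi_\mu$, we obtain
\begin{equation}\label{recursion}
\sum_{\lambda\supset\mu,\ |\lambda|=r}
\bigl(\delta+2\ct(\lambda/\mu)\bigr)\,y_\lambda=0
\qquad\text{whenever }|\mu|=r-1.
\end{equation}

Let $\lambda\neq\rho_k$ be self-complementary, and let $\beta=(i,j)$ be the
bottom box of its last column. Then $j>b$ and
$2i\leq\lambda^T_j+\lambda^T_{2b+1-j}=a$. Column $2b+1-j$ has length $a-i$, and
the columns before it have length $a$. So removing $\beta$ gives a partition
$\mu$, and adding $\beta^*$ to $\mu$ gives a self-complementary partition
$\lambda'$. As $\mu$ contains neither $\beta$ nor $\beta^*$, the only
self-complementary partitions containing it are $\lambda$ and $\lambda'$. Since
$\delta=a-2b+1$, we have
\[
d:=\delta+2\ct(\beta)=(a-2i)+2(j-b)+1\geq3,\qquad \delta+2\ct(\beta^*)=2-d.
\]
Thus \eqref{recursion} reads $d\,y_\lambda=(d-2)\,y_{\lambda'}$, with both
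coefficients nonzero. The partition $\lambda'$ has fewer boxes outside $\rho_k$
than $\lambda$. By induction, $y_\lambda$ is $y_{\rho_k}$ times a nonzero scalar
for every self-complementary $\lambda$. Since $y\neq0$, none of them vanishes.
\end{proof}

\begin{example}
Let $\delta=1$ and $k=1$, so that $(a,b)=(2,1)$. If $s\in B_2$ is the crossing,
then $\omega=\frac13(2\,\id_2-s-{\cup}\circ{\cap})$ and
$y=\frac16\chi_{(2)}+\frac12\chi_{(1,1)}$. Relation \eqref{recursion} is
$3y_{(2)}-y_{(1,1)}=0$.
\end{example}

\begin{proposition}\label{objects}
$\Ob(\J_k)=\I_k$ for all $k\geq0$.
\end{proposition}

\begin{proof}
For $k=0$ both sides contain every object, so let $k\geq1$. By Proposition
\ref{translation}, \eqref{test} and Lemma \ref{necessary}, it remains to show
$A_\lambda\subseteq Q_{|\lambda|}$ when $\lambda$ is $k$-large. Define a
self-complementary partition $\mu$ by
\[
\mu^T_j=\min\bigl(\lambda^T_j,\lfloor a/2\rfloor\bigr),\qquad
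\mu^T_{2b+1-j}=a-\mu^T_j\qquad(b<j\leq2b).
\]
For these $j$, condition \eqref{large} gives
$\lambda^T_{2b+1-j}\geq a-\lambda^T_j$ and
$\lambda^T_{2b+1-j}\geq\lceil a/2\rceil$. Hence $\mu\subseteq\lambda$. By Lemma
\ref{key}, $A_\mu\subseteq Q_{ab}$, and tensoring with an identity gives
$A_\mu\otimes\id\subseteq Q_{|\lambda|}$. By (S1), $A_\mu\otimes\id$ does not
annihilate $S^\lambda$. So the ideal $Q_{|\lambda|}$ contains $A_\lambda$.
\end{proof}

\subsection{Classification of thick ideals}

\begin{theorem}[Comes-Heidersdorf]\label{main}
Let $\delta\in\Z$. The collections $\I_k$ with $k\geq0$ are pairwise distinct
nonzero thick ideals in $\uRep(O_\delta)$, and every nonzero thick ideal is one
of them.
\end{theorem}

\begin{proof}
Each $\I_k$ is a thick ideal by Proposition \ref{objects}. By Proposition
\ref{translation}, $R(\rho_k)$ lies in $\I_k$. It does not lie in $\I_{k+1}$,
because a $(k+1)$-large partition has size at least $|\rho_{k+1}|>|\rho_k|$.
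Thus $\I_0\supsetneq\I_1\supsetneq\cdots$.

Let $\I$ be a nonzero thick ideal and let $Y\in\I$ be nonzero. The morphisms
which factor through $Z\otimes Y$ for some object $Z$ form a tensor ideal $\J$;
a sum of two of them factors through $(Z\oplus Z')\otimes Y$. The objects of
$\Ob(\J)$ are the retracts of the $Z\otimes Y$, so $Y\in\Ob(\J)\subseteq\I$. By
Theorem \ref{chain} and Proposition \ref{objects}, $\Ob(\J)=\I_k$ for some $k$.
Hence $\I$ is a union of ideals $\I_k$, and it equals the one with the smallest
index.
\end{proof}

\begin{remark}
It follows that $\Ob$ is a bijection from tensor ideals to thick ideals, as was
shown in \cite{Cou}. If $\delta\notin\Z$ there are no critical boxes, and the
same arguments show that there are no nonzero proper ideals of either kind.
\end{remark}

\section{The orthosymplectic supergroups}\label{osp}
Let $\delta=m-2n$ with $m,n\geq0$, and put $\ell=\lfloor m/2\rfloor$. Let
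$V=\Bbbk^{m|2n}$ be the natural representation of $OSp(m|2n)$. The tensor
functor $F_{m|2n}$ sends $r$ to $V^{\otimes r}$, the cap to the invariant form,
and the crossing to the signed flip \cite[Proposition 9.4]{Del}. Write
$\I(m|2n)$ for the collection of objects it sends to zero. We use the hook
theorem \cite{BR}: the Specht module $S^\nu$ occurs in $V^{\otimes|\nu|}$ if and
only if $\nu_{m+1}\leq2n$.

\begin{theorem}\label{kernel}
Put $k=\min(\ell,n)+1$. The morphisms killed by $F_{m|2n}$ form the tensor ideal
$\J_k$, and $\I(m|2n)=\I_k$. In particular, the $\I(m|2n)$ with $m-2n=\delta$
are all the nonzero proper thick ideals.
\end{theorem}

\begin{proof}
We induct on $k$. The morphisms killed by $F_{m|2n}$ form a tensor ideal which
does not contain $\id_0$. Row $m+1$ of $2\rho_k$ has length $2n+2$, so by the
hook theorem the equivariant map $M_{\rho_k}\to V^{\otimes2|\rho_k|}$ induced by
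$F_{m|2n}$ is zero. By Theorem \ref{chain}, the ideal is $\J_{k'}$ with
$1\leq k'\leq k$.

Suppose $k'<k$, and let $(m'+1,n'+1)$ be the $k'$th critical box, so that
$m'<m$. By induction, $F_{m'|2n'}$ and $F_{m|2n}$ kill the same morphisms. Let
$\nu$ be the rectangle with $m'+1$ rows of length $2n'+1$. By the hook theorem,
$A_\nu$ is killed by $F_{m'|2n'}$ but not by $F_{m|2n}$. This contradiction
shows $k'=k$. The remaining claims follow from Proposition \ref{objects} and
Theorem \ref{main}.
\end{proof}

\begin{remark}
By Proposition \ref{translation}, $F_{m|2n}(R(\lambda))$ is nonzero if and only
if $\lambda^T_j+\lambda^T_{2n+3-j}\leq m$ for some $1\leq j\leq n+1$. The
fullness of $F_{m|2n}$ \cite{LZ1} has not been used. It is needed only for the
further statement in \cite[\S7]{CH} that the nonzero images are indecomposable
and pairwise non-isomorphic.
\end{remark}

\end{document}
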